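\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}

\title{The Darmois--Koopman--Pitman Theorem\\ without Differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a sample of $n$ independent observations can be reduced to $k<n$ real numbers without loss of information. The Darmois--Koopman--Pitman theorem says that only exponential families allow this. Its standard form, due to Barndorff-Nielsen and Pedersen (1968), covers continuous densities if $k=1$, but requires continuously differentiable densities if $k\geq2$. We remove differentiability for all $k<n$. Even continuity of the densities can be weakened to local boundedness of the log-likelihood ratios.
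For location and scale families we then assume only that the density is positive almost everywhere, and determine all families that have a locally Lipschitz sufficient statistic of dimension $k<n$ in the measure-theoretic sense. Our approach to these families builds on the way Schlegel, Kwa\'snicki and Mamageishvili combine separability, invariance and smoothing to characterize automated market makers.
\end{abstract}

\section{Introduction}
A normal sample of any size is summarized by its mean and variance. One of the basic results of mathematical statistics explains why such summaries are rare: among families with a common support, only exponential families have a sufficient statistic whose dimension $k$ is smaller than the sample size $n$ \citep{darmois,koopman,pitman}. The statistic has to be regular in some sense, since otherwise the digits of all observations can be stored in one number. The classical proofs also need regular \emph{densities}, because they compute the rank of a Jacobian matrix. Neither sufficiency nor the exponential form refers to derivatives, so one would like to do without them.

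The textbook version of the theorem is due to \citet{bnp}; see \citet[Chapter~1, Theorem~6.18]{lc}. It concerns positive continuous densities whose likelihood factors through a continuous statistic, and it has two cases. For $k=1$ the family is exponential. For $k\geq2$ the same conclusion is reached only if the densities are continuously differentiable. The scalar case was refined several times in the following years. Whether differentiability is needed for $k\geq2$ has, as far as we know, remained open.

Our first main result (Theorem~\ref{thm:general}) shows that it is not needed. The result holds for every $k<n$ and on every path-connected sample space, and it requires only that the log-likelihood ratios be locally bounded. The proof is quantitative. If the family is not exponential of order at most $k$, then every continuous statistic of dimension $k$ confuses two samples whose log-likelihood ratios differ by at least a fixed multiple of $n-k$ (Corollary~\ref{cor:loss}).

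Theorem~\ref{thm:general}, like its predecessor, assumes that the factorization holds at every sample. The measure-theoretic definition of sufficiency allows exceptional null sets. Under that definition, \citet{hipp} proved that a real-valued, locally Lipschitz sufficient statistic forces the exponential form for any family equivalent to Lebesgue measure. The corresponding statement for $k=2$ is false. Our second main result (Theorem~\ref{thm:location}) shows that translation invariance restores it for all $k<n$, and identifies the location families that arise. The only assumption on the density is that it is positive almost everywhere; its smoothness is part of the conclusion. Scale and location-scale families follow (Corollaries~\ref{cor:scale} and~\ref{cor:affine}).

For invariant families we adapt an idea that \citet{skm} use to characterize constant function market makers. If an additively separable function has level sets that are preserved by translations, then any two points of one level set yield a linear difference equation. The equation survives convolution, so it can be solved as if the unknown function were smooth, and its solutions are exponentials. In our setting samples replace inventories, the log-likelihood replaces the trading function, and separability comes from independent sampling. Theorem~\ref{thm:location} follows this route. The new difficulties are that the statistic is vector-valued, that nothing is monotone, and that the log-density is not known to be locally integrable. In Theorem~\ref{thm:general} there is no invariance, and the log-likelihood cannot be smoothed. We instead smooth the choice of the sample, one observation at a time. Separability bounds the resulting error, and the Borsuk--Ulam theorem takes over the role of the Jacobian.

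After a review of earlier work, Section~\ref{sec:model} sets up the model. Section~\ref{sec:general} treats general families and Section~\ref{sec:invariant} invariant ones. Appendix~\ref{app:examples} gives examples showing that the assumptions are needed. Appendix~\ref{app:lipschitz} proves a lemma on the level sets of Lipschitz maps.

\subsection{Related Work}
Rigorous versions of the theorem for smooth densities go back to \citet{dynkin}; see also \citet{brown}. \citet{bm} treat smooth models in which the observations are not identically distributed. For real-valued statistics, smoothness was relaxed in different ways by \citet{brown}, \citet{bnp}, \citet{denny70} and \citet{hipp}, and \citet{ng} studies locally bounded solutions of the underlying functional equation. Smoothness is not always dispensable in this subject. \citet{denny69} shows that Dynkin's version, which assumes only a sufficient statistic that is not equivalent to the order statistic, fails for Lipschitz densities.

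Exponential location and scale families were determined by \citet{dynkin} and, in the one-parameter case, by \citet{ferguson}. The densities in Theorem~\ref{thm:location} are those on Dynkin's list. Our contribution is to derive the list from sufficiency with no regularity assumed of the density. \citet{pfanzagl} characterizes group families with a continuous, equivariant, real-valued sufficient statistic. The closest result for location-scale families is that of \citet{mattner}: if the log-density is locally integrable, then either it is a polynomial of degree less than $n$ or the order statistic is minimal sufficient. Corollary~\ref{cor:affine} is a variant of this result. Theorem~\ref{thm:location} uses neither dilations nor local integrability.

Several of our tools come from elsewhere. Staggered grids are the device of \citet{kolmogorov} and \citet{ostrand} in their work on superpositions. The Borsuk--Ulam theorem is a standard source of lower bounds for continuous encodings \citep{dhm}. Regularization by convolution and the passage from measurability to local boundedness are classical themes for functional equations; see \citet{jarai}. The level sets of Lipschitz maps are analyzed by \citet{abc}, and Appendix~\ref{app:lipschitz} uses similar methods. Finally, \citet{bjj} prove that the sum of $m$ copies of a continuum that affinely spans $\R^m$ has interior points. This is related to Theorem~\ref{thm:general}, but does not by itself bound the dimension of a statistic, since continuous maps can raise dimension.

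\section{Model and Assumptions}\label{sec:model}
The \textbf{sample space} $\X$ is a topological space with a $\sigma$-finite Borel measure, which we complete. A \textbf{family} is a collection of probability densities $p_\theta:\X\to(0,\infty)$ indexed by an arbitrary set $\Theta$. Fix $\theta_*\in\Theta$. The \textbf{log-likelihood ratios} are the functions
$$\ell_\theta=\log(p_\theta/p_{\theta_*}).$$
The \textbf{order} of the family is the dimension of their linear span modulo constants, and may be infinite. The order is at most $k$ exactly when there are functions $t_1,\dots,t_k$ in this span and coefficients $a_j(\theta)$ with
\begin{equation}\label{eq:exp}
p_\theta(x)=p_{\theta_*}(x)\exp\Big(a_0(\theta)+\sum_{j=1}^k a_j(\theta)t_j(x)\Big).
\end{equation}
We then call the family \textbf{exponential of order at most $k$}.

A \textbf{statistic of dimension $k$} for a sample of size $n$ is a map $T:\X^n\to\R^k$. Unless stated otherwise, $1\leq k<n$. We distinguish two meanings of sufficiency. The first is the classical factorization condition.

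\medskip
\noindent\textbf{Pointwise sufficiency}: There are functions $g_\theta$ and $h$ such that for all $\theta\in\Theta$ and all $x\in\X^n$
\begin{equation}\label{eq:factor}
\prod_{i=1}^n p_\theta(x_i)=g_\theta(T(x))\,h(x).
\end{equation}

\noindent We do not need $g_\theta$ and $h$ to be measurable here. Dividing by the same identity for $\theta_*$ shows that every $f=\ell_\theta$ satisfies
\begin{equation}\label{eq:level}
T(x)=T(y)\quad\Longrightarrow\quad\sum_{i=1}^n f(x_i)=\sum_{i=1}^n f(y_i).
\end{equation}

The second meaning does not depend on the chosen versions of the densities. By the factorization theorem, it is the usual measure-theoretic notion.

\medskip
\noindent\textbf{Sufficiency}: There are Borel functions $g_\theta$ and a measurable $h$ such that, for each $\theta$, equation~\eqref{eq:factor} holds for almost every $x$.
\medskip

For a family of the form~\eqref{eq:exp}, the \textbf{canonical statistic} with components $\sum_i t_j(x_i)$, $j=1,\dots,k$, is sufficient in both senses. Our last condition takes the place of differentiability.

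\medskip
\noindent\textbf{Local boundedness}: Each $\ell_\theta$ is bounded on every compact subset of $\X$.
\medskip

No uniformity in $\theta$ is required. In particular, the condition holds whenever the densities are continuous.

\section{Characterization for general families}\label{sec:general}
Suppose that $k+1$ log-likelihood ratios are linearly independent modulo constants. For each linear combination of them, compare a sample concentrated near its maximum with a sample concentrated near its minimum. Changing the sign of the combination exchanges the two samples. If they depended continuously on the coefficients, the Borsuk--Ulam theorem would give one such pair with the same value of $T$. Maximizers jump, however, and we have to interpolate across the jumps. The point of the proof is that the jumps can be staggered so that at most $k$ of the $2n$ observations are affected at once.

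\begin{theorem}\label{thm:general}
Let $\X$ be path-connected and let $k<n$. If a family satisfies local boundedness and has a continuous, pointwise sufficient statistic $T:\X^n\to\R^k$, then it is exponential of order at most $k$. For continuous densities the converse holds as well.
\end{theorem}

\begin{proof}
For the converse, the functions $t_j$ in~\eqref{eq:exp} are continuous, and hence so is the canonical statistic.

Now suppose that the order exceeds $k$, and let $T:\X^n\to\R^k$ be any continuous map. Choose $\theta_0,\dots,\theta_k$ such that $1,\ell_{\theta_0},\dots,\ell_{\theta_k}$ are linearly independent. They are already independent on some finite subset of $\X$. Let $c:[0,1]\to\X$ be a path through this subset, and put $f_j=\ell_{\theta_j}\circ c$. By local boundedness,
$$B:=\sup_{t\in[0,1]}\sum_{j=0}^k|f_j(t)|<\infty.$$
For $u\in\R^{k+1}$ define
$$F_u=\sum_{j=0}^k u_jf_j,\qquad M(u)=\sup F_u,\qquad w(u)=\sup F_u-\inf F_u=M(u)+M(-u).$$
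Then $|F_u-F_v|\leq B\|u-v\|_\infty$ everywhere, and therefore $|M(u)-M(v)|\leq B\|u-v\|_\infty$. Since $F_u$ is nonconstant for $u\neq0$, the function $w$ is a norm. It has a minimum $w_0>0$ on
$$S=\{u\in\R^{k+1}:\|u\|_\infty=1\}.$$
Fix $\delta>0$ such that $1/\delta$ is an integer and $2n(B+1)\delta\leq w_0/2$.

We first assign a grid to each observation. Let
$$G_i=\delta\Big(\Z+\frac{i}{2n+1}\Big)\quad(i=1,\dots,n),\qquad\rho=\frac{\delta}{3(2n+1)}.$$
The sets $\delta\Z,G_1,\dots,G_n,-G_1,\dots,-G_n$ are the $2n+1$ distinct cosets of $\delta\Z$ in $3\rho\Z$. Hence a real number is within distance $\rho$ of at most one of them.

The grid $G_i^{k+1}$ divides $\R^{k+1}$ into half-open cubes of side $\delta$. For each cube $K$, with center $v_K$, choose $t_K\in[0,1]$ such that $F_{v_K}(t_K)\geq M(v_K)-\delta$. Let $\xi_i$ be the step function equal to $t_K$ on $K$. Points of $K$ are within $\delta/2$ of $v_K$ in the maximum norm, so
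\begin{equation}\label{eq:nearmax}
F_v(\xi_i(v))\geq M(v)-(B+1)\delta\qquad\text{for all }v\in\R^{k+1}.
\end{equation}
Let $\eta$ be a continuous probability density supported in $[-\rho,\rho]^{k+1}$, and let $s_i=\xi_i*\eta$. The function $s_i$ is continuous and takes values in $[0,1]$. Moreover, $s_i(v)=\xi_i(v)$ if every coordinate of $v$ is farther than $\rho$ from $G_i$.

Next we bound the effect of the smoothing. Fix $u\in S$. Call a pair $(i,\sigma)\in\{1,\dots,n\}\times\{1,-1\}$ \emph{exceptional} if some coordinate of $u$ is within distance $\rho$ of $\sigma G_i$. Each of the $k+1$ coordinates makes at most one pair exceptional. One coordinate equals $\pm1$, so it lies in $\delta\Z$ and makes no pair exceptional. Thus at most $k$ pairs are exceptional.

If $(i,\sigma)$ is not exceptional, then $s_i(\sigma u)=\xi_i(\sigma u)$, and~\eqref{eq:nearmax} gives
$$F_{\sigma u}(s_i(\sigma u))\geq M(\sigma u)-(B+1)\delta.$$
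If it is exceptional, we still have
$$F_{\sigma u}(s_i(\sigma u))\geq\inf F_{\sigma u}=M(\sigma u)-w(u).$$
Adding these $2n$ inequalities and using $F_{-u}=-F_u$, we obtain for every $u\in S$
\begin{equation}\label{eq:gap}
\begin{aligned}
\sum_{i=1}^nF_u(s_i(u))-\sum_{i=1}^nF_u(s_i(-u))&\geq(n-k)w(u)-2n(B+1)\delta\\
&\geq(n-k)w_0/2.
\end{aligned}
\end{equation}

Finally, let $x(u)=(c(s_1(u)),\dots,c(s_n(u)))$. The map $u\mapsto T(x(u))$ from $S$ to $\R^k$ is continuous. The Borsuk--Ulam theorem states that a continuous map from the $k$-dimensional sphere to $\R^k$ takes the same value at two antipodal points. It applies to $S$ by radial projection. Hence there is $u\in S$ such that $x=x(u)$ and $y=x(-u)$ satisfy $T(x)=T(y)$. As $|u_j|\leq1$ for all $j$, inequality~\eqref{eq:gap} implies that for some $j$
\begin{equation}\label{eq:loss}
\Big|\sum_{i=1}^n\ell_{\theta_j}(x_i)-\sum_{i=1}^n\ell_{\theta_j}(y_i)\Big|\geq\frac{w_0}{2(k+1)}\,(n-k)>0.
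\end{equation}
This violates~\eqref{eq:level}, so $T$ is not pointwise sufficient.
\end{proof}

For real observations the theorem determines exactly how far a sample can be reduced.

\begin{corollary}\label{cor:dimension}
Consider a family of continuous densities on an interval, of order $m\in\{1,2,\dots,\infty\}$. For each $n\geq1$, the smallest dimension of a continuous, pointwise sufficient statistic is $\min\{m,n\}$.
\end{corollary}

\begin{proof}
The sample itself has dimension $n$, and for finite $m$ the canonical statistic has dimension $m$. By Theorem~\ref{thm:general}, a dimension $k<n$ is possible only if $k\geq m$.
\end{proof}

The parameters $\theta_j$ and the constant $w_0$ in~\eqref{eq:loss} were chosen without reference to $n$ or $T$. The proof therefore also establishes the following.

\begin{corollary}\label{cor:loss}
Let $\X$ be path-connected, and let the family satisfy local boundedness and have order greater than $k$. Then there are $\theta_0,\dots,\theta_k\in\Theta$ and $b>0$ with the following property. For every $n>k$ and every continuous $T:\X^n\to\R^k$, there are samples $x,y$ and an index $j$ such that $T(x)=T(y)$ and
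$$\Big|\sum_{i=1}^n\ell_{\theta_j}(x_i)-\sum_{i=1}^n\ell_{\theta_j}(y_i)\Big|\geq b\,(n-k).$$
\end{corollary}

\begin{remark}
Thus the exponential form is already forced if continuous statistics of dimension $k$ determine each log-likelihood ratio of the sample up to a uniform error $o(n)$. This rate cannot be improved: if the functions $\ell_\theta$ are bounded, a constant statistic has error $O(n)$.
\end{remark}

\section{Characterizations for invariant families}\label{sec:invariant}
We now turn to measure-theoretic sufficiency for densities with respect to Lebesgue measure. The relation~\eqref{eq:level} is then available only outside a null set, and each level set of $T$ may itself be null. The next lemma supplies pairs of samples that lie on a common level set and avoid any given null set. It is proved in Appendix~\ref{app:lipschitz}.

\begin{lemma}\label{lem:pairs}
Let $U\subseteq\R^n$ be open and nonempty, let $k<n$, and let $T:U\to\R^k$ be locally Lipschitz. There are an index $j$ and bounded random vectors $X,Y$ with values in $U$ such that $T(X)=T(Y)$, the vector $X$ has a density on $\R^n$, and the vector $(X_j,Y)$ has a density on $\R^{n+1}$.
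\end{lemma}

With probability one, $X$ and $Y$ are distinct and belong to any prescribed subset of $U$ of full measure. So $T$ is not injective on such a subset. This lets us run the classical Jacobian argument for smooth functions in the presence of null sets.

\begin{lemma}\label{lem:smooth}
Let $k<n$, let $T:\R^n\to\R^k$ be locally Lipschitz, and let $\Omega\subseteq\R^n$ have full measure. If $f_1,\dots,f_{k+1}\in C^1(\R)$ satisfy~\eqref{eq:level} for all $x,y\in\Omega$, then $f_1',\dots,f_{k+1}'$ are linearly dependent.
\end{lemma}

\begin{proof}
Otherwise there are points $a_1,\dots,a_{k+1}$ with $\det(f_l'(a_i))_{l,i}\neq0$. By the inverse function theorem, the map
$$x\mapsto\Big(\sum_i f_1(x_i),\dots,\sum_i f_{k+1}(x_i),x_{k+2},\dots,x_n\Big)$$
is injective on an open neighborhood $U$ of $(a_1,\dots,a_{k+1},0,\dots,0)$. By~\eqref{eq:level}, the locally Lipschitz map $x\mapsto(T(x),x_{k+2},\dots,x_n)\in\R^{n-1}$ is then injective on $U\cap\Omega$. This contradicts Lemma~\ref{lem:pairs}.
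\end{proof}

\subsection{Location families}
The \textbf{location family} of a density $p$ on $\R$ consists of the densities $p(x-\theta)$, $\theta\in\R$. Two samples with proportional likelihoods still have proportional likelihoods after a common shift. This is the analogue of the translation invariance axiom of \citet{skm}, and it leads to a difference equation for $\log p$. We write $D$ for differentiation.

\begin{theorem}\label{thm:location}
Let $p$ be a probability density on $\R$ that is positive almost everywhere, and let $k<n$. Its location family has a locally Lipschitz sufficient statistic $T:\R^n\to\R^k$ if and only if $\log p$ agrees almost everywhere with a smooth function $\phi$ such that
\begin{equation}\label{eq:ode}
Q(D)\phi''=0
\end{equation}
for a nonzero real polynomial $Q$ of degree at most $k$. In that case the translates of $e^\phi$ form an exponential family of order at most $k$.
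\end{theorem}

\begin{proof}
Suppose that~\eqref{eq:ode} holds. Then $Q(D)\phi$ is affine, so $DQ(D)$ annihilates $\phi(\cdot-\theta)-\phi$ for each $\theta$. The kernel of $DQ(D)$ consists of smooth functions, contains the constants, and has dimension at most $k+1$. Hence the order is at most $k$, and the canonical statistic is smooth and sufficient.

For the other direction, let $\phi$ be a finite Borel version of $\log p$. We derive the difference equation, use it to show that $\phi$ is locally integrable, and then smooth it. Put
$$L(x,s)=\sum_{i=1}^n\big(\phi(x_i+s)-\phi(x_i)\big).$$
By sufficiency and positivity, for each $s$ the function $L(\cdot,s)$ agrees almost everywhere with a Borel function of $T$. To combine the exceptional sets, give $\R^n$ the standard normal distribution and let $\kappa(\tau,dx)$ be a regular conditional distribution given $T=\tau$. The function
$$H(\tau,s)=\int\arctan L(x,s)\,\kappa(\tau,dx)$$
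is jointly Borel. For each $s$ we have $\arctan L(x,s)=H(T(x),s)$ for almost every $x$. By Fubini's theorem there is a Borel set $\Omega$ of full measure such that, for each $x\in\Omega$, this equality holds for almost every $s$. Consequently, whenever $x,y\in\Omega$ and $T(x)=T(y)$,
\begin{equation}\label{eq:difference}
\sum_{i=1}^n\phi(x_i+s)-\sum_{i=1}^n\phi(y_i+s)=C(x,y)\qquad\text{for almost every }s,
\end{equation}
where $C(x,y)=\sum_i\phi(x_i)-\sum_i\phi(y_i)$.

We claim that $\phi$ is essentially bounded on every interval $[-R,R]$. Take $X$, $Y$ and $j$ from Lemma~\ref{lem:pairs} with $U=\R^n$. With probability one, \eqref{eq:difference} holds for the pair $(X,Y)$. Substitute $s=z-X_j$ and apply Fubini's theorem again. For almost every $z$ we get, with probability one,
\begin{equation}\label{eq:isolate}
\phi(z)=C(X,Y)+\sum_{i=1}^n\phi(z+Y_i-X_j)-\sum_{i\neq j}\phi(z+X_i-X_j).
\end{equation}
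Each of the $2n-1$ random shifts $\zeta$ in~\eqref{eq:isolate} is a nonzero linear functional of $(X_j,Y)$ or of $X$. Hence it has a density. All these shifts are bounded in absolute value by a constant $b$. The Lebesgue measure of
$$A_N=\{t\in[-R-b,R+b]:|\phi(t)|>N\}$$
tends to zero as $N\to\infty$. By absolute continuity, $\Pr(\zeta\in A_N-z)$ then tends to zero uniformly in $z$. We can therefore choose $N$ so that, for every $z\in[-R,R]$, each of the $2n$ terms on the right of~\eqref{eq:isolate} exceeds $N$ in absolute value with probability less than $1/(2n)$. With positive probability none of them does. It follows that $|\phi(z)|\leq2nN$ for almost every $z\in[-R,R]$, which proves the claim.

Now we can convolve. Let $\eta$ be a smooth, compactly supported probability density, let $\eta_\varepsilon(t)=\varepsilon^{-1}\eta(t/\varepsilon)$, and let $\phi_\varepsilon=\phi*\eta_\varepsilon$. The smooth function $\phi_\varepsilon$ satisfies~\eqref{eq:difference} for every $s$, with the same right-hand side. Differentiating repeatedly at $s=0$ shows that $D\phi_\varepsilon,\dots,D^{k+1}\phi_\varepsilon$ satisfy~\eqref{eq:level} for all $x,y\in\Omega$. By Lemma~\ref{lem:smooth} their derivatives are linearly dependent. That is,
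$$Q_\varepsilon(D)\phi_\varepsilon''=0$$
for a real polynomial $Q_\varepsilon$ of degree at most $k$ whose coefficient vector has length one. Along some sequence $\varepsilon\to0$ these polynomials converge to a polynomial $Q\neq0$. Since $\phi_\varepsilon\to\phi$ locally in $L^1$, equation~\eqref{eq:ode} holds in the sense of distributions. Every distributional solution of a nontrivial homogeneous linear ordinary differential equation with constant coefficients is a classical solution. Thus $\phi$ agrees almost everywhere with a smooth solution of~\eqref{eq:ode}.
\end{proof}

\begin{remark}
The solutions of~\eqref{eq:ode} are exponential polynomials, that is, finite linear combinations of functions $x^re^{\gamma x}$ with $r\in\{0,1,\dots\}$ and $\gamma\in\mathbb{C}$. For $k=1$ the function $\psi=\phi'$ satisfies $\psi''=\gamma\psi'$, which is the equation reached by \citet{skm}. The case $\gamma=0$ gives the normal distributions, and the case $\gamma\neq0$ gives affine images of logarithms of gamma variables.
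\end{remark}

\subsection{Scale and location-scale families}
The \textbf{scale family} of a density $p$ on $(0,\infty)$ consists of the densities $\sigma p(\sigma x)$, $\sigma>0$. Taking logarithms of the observations turns it into a location family.

\begin{corollary}\label{cor:scale}
Let $p$ be a density on $(0,\infty)$ that is positive almost everywhere, and let $k<n$. Its scale family has a locally Lipschitz sufficient statistic of dimension $k$ if and only if $p(x)=\exp\phi(\log x)$ almost everywhere, where $\phi$ solves~\eqref{eq:ode} for a nonzero real polynomial $Q$ of degree at most $k$.
\end{corollary}

\begin{proof}
The change of variables $x=e^t$ preserves sufficiency and the local Lipschitz property. Apply Theorem~\ref{thm:location} to the density $e^tp(e^t)$, and note that adding $t$ to $\phi(t)$ does not affect~\eqref{eq:ode}.
\end{proof}

The \textbf{location-scale family} of a density $p$ on $\R$ consists of the densities $\sigma p(\sigma x+\theta)$ with $\sigma>0$ and $\theta\in\R$. The two invariances together leave only polynomials, in agreement with \citet{mattner}.

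\begin{corollary}\label{cor:affine}
Let $p$ be a density on $\R$ that is positive almost everywhere, and let $k<n$. Its location-scale family has a locally Lipschitz sufficient statistic of dimension $k$ if and only if $\log p$ agrees almost everywhere with a polynomial of degree at most $k$.
\end{corollary}

\begin{proof}
For such a polynomial, the first $k$ power sums of the observations are sufficient.

Conversely, a sufficient statistic is also sufficient for the location subfamily. By Theorem~\ref{thm:location} we may assume that $\phi=\log p$ is an exponential polynomial. For rational $\sigma>0$ and $\theta$, the functions $\phi(\sigma x+\theta)-\phi(x)$ satisfy~\eqref{eq:level} on a common set of full measure. By Lemma~\ref{lem:smooth}, the functions
$$\sigma\phi'(\sigma x+\theta)-\phi'(x)$$
span a space $W$ of dimension at most $k$. Such a space is closed under pointwise limits. It therefore contains these functions for all real $\sigma>0$ and $\theta$, together with their derivatives in $\sigma$ and $\theta$.

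If $\phi$ had an exponent $\gamma\neq0$, then $W$ would involve infinitely many exponents $\sigma\gamma$. This is impossible in a finite-dimensional space of exponential polynomials. So $\phi$ is a polynomial, of degree $d\geq2$ because $e^\phi$ is integrable. Differentiating at $(\sigma,\theta)=(1,0)$ shows that $W$ contains $\phi'+x\phi''$ and $D^2\phi,\dots,D^d\phi$. These have degrees $d-1,d-2,\dots,0$, and hence $d\leq k$.
\end{proof}

\appendix

\section{The Role of the Assumptions}\label{app:examples}
Several assumptions are needed for familiar reasons. If $k\geq n$, a sample of real observations is its own sufficient statistic. If $T$ may be discontinuous, a Borel injection $\R^n\to\R$ is pointwise sufficient for every family. On the disconnected space $\Z$, an injection $\Z^n\to\R$ is also continuous. Without positivity, the uniform distributions on $(\theta,\theta+1)$ have the Lipschitz sufficient statistic $(\min_i x_i,\max_i x_i)$.

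In Theorem~\ref{thm:location} the Lipschitz condition cannot be replaced by continuity. \citet{denny64} constructs a continuous real function on $\R^n$ that is injective on a set of full measure. It is sufficient for every family of Lebesgue densities.

For the remaining two examples, give $\X=\R$ the standard normal measure. Let $\mathcal{C}$ be the middle-thirds Cantor set, and call the components of $\R\setminus\mathcal{C}$ gaps. Let $\chi$ be the Cantor function, extended by $0$ on the left and by $1$ on the right. It is constant on each gap, and its values on different gaps are different rationals.

\medskip
\noindent\textbf{Pointwise sufficiency in Theorem~\ref{thm:general} and invariance in Theorem~\ref{thm:location}.} Consider the densities proportional to $\exp(g\circ\chi)$ with $g\in C[0,1]$. They are positive and continuous, and their order is infinite. Assign distinct unit vectors $v_J\in\R^2$ to the countably many products $J$ of $n$ gaps. Put $b(x)=\min_i\operatorname{dist}(x_i,\mathcal{C})$, and define
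$$T(x)=b(x)v_J\quad\text{for }x\in J,\qquad T(x)=0\quad\text{if }b(x)=0.$$
On each $J$ the map $T$ is $1$-Lipschitz. If $x$ and $y$ do not lie in a common $J$, the segment between them contains a zero of $b$, so $|T(x)-T(y)|\leq b(x)+b(y)\leq|x-y|$. Thus $T$ is Lipschitz. Almost every sample lies in some $J$, the value of $T$ identifies this $J$, and all likelihoods are constant on it. Hence $T$ is sufficient, for every $n$. In particular, Hipp's theorem does not extend to $k=2$ without a further assumption.

\medskip
\noindent\textbf{Local boundedness in Theorem~\ref{thm:general}.} Since $e$ is transcendental, the values of $e^\chi$ on the gaps are linearly independent over $\mathbb{Q}$. Every bounded assignment of numbers to these values therefore extends to an additive function $a:\R\to\R$. The resulting densities, proportional to $\exp(a(e^{\chi(x)}))$, are positive and Lebesgue measurable, and their order is infinite. By additivity, the continuous statistic $\sum_i e^{\chi(x_i)}$ is pointwise sufficient. We do not know whether local boundedness can be dropped when the densities are Borel functions.

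\section{Level Sets of Lipschitz Maps}\label{app:lipschitz}
Write $\mathcal{H}^1$ for one-dimensional Hausdorff measure, and let $U\subseteq\R^n$ be an open ball. Besides Rademacher's theorem that Lipschitz maps are differentiable almost everywhere, we use four known facts.
\begin{enumerate}
\item[(a)] If $\Psi:U\to\R^n$ is Lipschitz, then the set where its derivative exists and is invertible is a countable union of Borel sets on each of which $\Psi$ is bi-Lipschitz \citep[3.2.2]{federer}.
\item[(b)] If $\Phi:U\to\R^{n-1}$ is Lipschitz and $A\subseteq U$ is measurable, then
$$\int_{\R^{n-1}}\mathcal{H}^1(A\cap\Phi^{-1}(v))\,dv=\int_A\sqrt{\det(D\Phi\,D\Phi^\top)}\,dx.$$
This is the coarea formula \citep[3.2.11]{federer}.
\item[(c)] If $K$ is a closed Euclidean ball, $I$ is a compact interval and $F:K\times I\to K$ is continuous, then $\{(z,t):F(z,t)=z\}$ has a connected component whose projection to $I$ is onto \citep{browder}.
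\item[(d)] In a compact connected subset of $\R^n$ of finite $\mathcal{H}^1$ measure, any two distinct points are joined by an injective rectifiable curve \citep[Section~3.2]{falconer}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Shrink $U$ to a ball on which $T$ is Lipschitz. Let $r\leq n-1$ be the largest rank that $DT$ attains on a set of positive measure. At a point of rank $r$, some $r$ components of $T$ and some $n-1-r$ coordinate functions have linearly independent gradients. There are finitely many such selections, so one of them works on a set of positive measure. It defines a Lipschitz map $\Phi:U\to\R^{n-1}$.

Let $P$ be the set of points where $T$ is differentiable, $DT$ has rank at most $r$, and $D\Phi$ has rank $n-1$. Then $P$ has positive measure, and $D\Phi$ has rank less than $n-1$ almost everywhere outside $P$. At points of $P$ the $r$ selected rows of $DT$ span its row space. Therefore
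\begin{equation}\label{eq:kernel}
\ker D\Phi(x)\subseteq\ker DT(x)\qquad\text{for }x\in P.
\end{equation}

At each point of $P$, one of the maps $\Psi_j(x)=(\Phi(x),x_j)$ has an invertible derivative. By (a) and inner regularity, there are compact sets $E_1,E_2,\dots\subseteq P$ covering almost all of $P$, and indices $j(m)$, such that $\Psi_{j(m)}$ is bi-Lipschitz on $E_m$. Let $E=\bigcup_mE_m$. Applying (b) to $U$ and to $U\setminus E$ gives, for almost every $v$,
\begin{equation}\label{eq:fibers}
\mathcal{H}^1(\Phi^{-1}(v))<\infty,\qquad\mathcal{H}^1(\Phi^{-1}(v)\setminus E)=0.
\end{equation}

We next find curves along which $T$ is constant. Take $a\in P$, and choose affine coordinates $(z,t)\in\R^{n-1}\times\R$ centered at $a$ in which
$$\Phi(z,t)=\Phi(a)+z+o(|z|+|t|).$$
For small $\rho>0$, the cylinder $\{|z|\leq\rho,\ |t|\leq\rho\}$ lies in $U$, and on it $|\Phi(z,t)-\Phi(a)-z|\leq\rho/2$. If $|v-\Phi(a)|<\rho/2$, then $F(z,t)=z-\Phi(z,t)+v$ maps the cylinder into $\{|z|\leq\rho\}$. By (c), the level set $\Phi^{-1}(v)$ contains a compact connected set with more than one point.

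Suppose that such a $v$ also satisfies~\eqref{eq:fibers}. By (d) there is a nonconstant injective curve $c$ in $\Phi^{-1}(v)$, parametrized by arc length. By~\eqref{eq:fibers}, $c(s)\in E$ for almost every $s$. The chain rule gives $D\Phi(c(s))c'(s)=0$ for almost every $s$, and then~\eqref{eq:kernel} gives $(T\circ c)'(s)=0$. Since $T\circ c$ is Lipschitz, it is constant.

The curve meets some $E_m$ in a set of positive length. The image of this set under $\Psi_{j(m)}$ has the form $\{v\}\times A$, where $A\subseteq\R$ has positive measure. Hence $\{v\}\times A\times A$ is contained in the compact set
$$Z_m=\big\{(\Phi(x),x_{j(m)},y_{j(m)}):x,y\in E_m,\ \Phi(x)=\Phi(y),\ T(x)=T(y)\big\}\subseteq\R^{n+1}.$$
So for almost every $v$ in a ball, the section of some $Z_m$ at $v$ has positive area. By Fubini's theorem, some $Z_m$ has positive measure.

Fix this $m$, put $j=j(m)$, and let $\Psi$ be the restriction of $\Psi_j$ to $E_m$. Let $(V,\alpha,\beta)$ be uniformly distributed on $Z_m$, and define
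$$X=\Psi^{-1}(V,\alpha),\qquad Y=\Psi^{-1}(V,\beta).$$
Both vectors take values in $E_m$, and $T(X)=T(Y)$ by the definition of $Z_m$ and the injectivity of $\Psi$. The vectors $\Psi(X)=(V,\alpha)$ and $(X_j,\Psi(Y))=(\alpha,V,\beta)$ have densities. Lipschitz maps between Euclidean spaces of equal dimension send null sets to null sets. Hence $X$ and $(X_j,Y)$ have densities as well.
\end{proof}

\end{document}
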